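\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cY}{\mathcal{Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact switching exponents and vacuum-induced stochastic resonance in the driven dissipative Jaynes-Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantum fluctuations at zero temperature produce stochastic resonance (SR) in the resonantly driven Jaynes-Cummings model, in the limit of large saturation photon number $n$ at fixed cooperativity $C$. Two activation exponents $S_L$ and $S_H$ are obtained as areas cut off by an explicit algebraic curve. For $4<C\le 7.2$ and any bistable drive with $S_L\ne S_H$, the metastable state decays on the time scale $\exp[n\min(S_L,S_H)+o(n)]$, and a first-order transition occurs at $S_L=S_H$. A subthreshold signal of frequency $e^{-n\mu}$ locks both the field and the atom once $\mu$ exceeds a sharp threshold, and the switching phases are given explicitly. Locking is also proved in an explicit parameter range for every $C>4$. The results follow from operator inequalities for the full master equation, without factorization, Fokker-Planck truncation or an instanton ansatz.
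\end{abstract}

\maketitle

\section{Introduction}

A two-level atom coupled to one cavity mode, the Jaynes-Cummings (JC) model \cite{JC}, is the smallest system that shows absorptive optical bistability. Single-atom bistability and its slow switching eigenvalue were found numerically by Savage and Carmichael \cite{Savage}. The switching has been observed with a cesium atom \cite{Kerckhoff}, and simulations have related it to the timing of spontaneous emissions \cite{Wu}. In other regimes of the model, simultaneous switching of qubit and field \cite{Mav17} and trajectory-based lifetime estimates \cite{Mav26} have been reported.

Stochastic resonance (SR) occurs when such noise-driven switching synchronizes with a weak periodic signal \cite{Gammaitoni}. Qiu \emph{et al.} \cite{Qiu} simulated the JC model at cooperativity $C=7.2$ and saturation photon number $n\approx0.35$. They found that vacuum fluctuations suffice for SR, that the field and the atom respond together, and that the required drive lies above the mean-field bistable region. They read the resonant frequency from a fitted residence time. For classical diffusions, Freidlin \cite{Freidlin} showed that SR becomes a sharp phenomenon at weak noise, with a threshold period fixed by the activation exponents.

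Quantum activation exponents are harder to obtain. Many-atom absorptive bistability was treated with a Fokker-Planck equation \cite{BGL}, but diffusion approximations generally change the exponents \cite{Hanggi}. Instanton methods \cite{Dykman} avoid this truncation and have recently been extended to collective spins \cite{Ptaszynski}, where the relevant path is selected by physically motivated criteria. For models with hidden time-reversal symmetry there are analytic instanton results \cite{Carde} and a general conjecture \cite{Noachtar}. The quantum bottleneck theorem \cite{Rakovszky} is rigorous, but bounds relaxation times from one side only. We are not aware of an exact exponent, or a proof of SR, for single-atom absorptive bistability.

Here we obtain both in the limit $n\to\infty$. We bound the population of the upper branch from below with an observable built on the field quadrature, and that of the lower branch with an observable built on the photon number. The two bounds involve the same areas, so their exponents match. The observables are operator versions of the scale function of a one-dimensional diffusion, with atomic corrections in the spirit of the perturbed test function method \cite{Evans}. They give the switching time (Theorem~\ref{th1}) and a quantum counterpart of Freidlin's result (Theorem~\ref{th2}).

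Section II scales the model and treats relaxation within one branch. Section III defines the exponents and derives their geometric properties. Section IV proves that they govern the quantum dynamics and establishes SR. Section V summarizes the results and their limits.

\section{Model and Equations}

We use the model of Ref.~\cite{Qiu}. With a resonant control field $E_1$ and a signal $E_2$ detuned by $\delta$, the zero-temperature master equation is
\begin{equation}
\dot\rho=-i[\hat H,\rho]+\kappa\mathcal D[\hat a]\rho+\gamma\mathcal D[\hat\sigma_-]\rho,\qquad
\hat H=g(\hat\sigma_+\hat a+\hat a^\dag\hat\sigma_-)+i(E\hat a^\dag-\bar E\hat a),
\end{equation}
where $E=E_1+E_2e^{-i\delta t}$ and $\mathcal D[A]\rho=A\rho A^\dag-\frac12\{A^\dag A,\rho\}$. We fix $C=2g^2/(\kappa\gamma)>4$ and let $n=\gamma^2/(8g^2)\to\infty$. Since $\gamma/\kappa=4Cn$, this is a good-cavity limit.

From now on $t$ is measured in units of $2/\kappa$ and $\delta$ in units of $\kappa/2$. Put
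\[
b=\hat a/\sqrt n=\hat x+i\hat y,\quad \hat N=b^\dag b,\quad \sigma=-i\hat\sigma_-,\quad \sigma_x=\sigma+\sigma^\dag,\quad Y=\frac{2E}{\kappa\sqrt n},
\]
and choose the atomic basis so that $\sigma=|g\rangle\langle e|$. Observables then evolve with
\begin{equation}\label{gen}
\mathcal L^\dag O=n\big([O,b^\dag J-J^\dag b]+2\mathcal D^\dag[b]O+8C\,\mathcal D^\dag[\sigma]O\big),\qquad J=Y+2\sqrt2\,C\sigma .
\end{equation}

Initial states are assumed to have finite photon-number moments of all orders, with $\av{\hat N}$ bounded in $n$. The JC coupling conserves $\mathcal N=\hat N+\sigma^\dag\sigma/n$, the losses lower it, and the drive is linear. All moments therefore stay finite, and $d\av O/dt=\av{\mathcal L^\dag O}$ for the polynomially bounded observables used below. Moreover,
\begin{equation}\label{moment}
\frac{d}{dt}\av{\mathcal N}=2\re(\bar Y\av b)-2\av{\hat N}-8C\av{\sigma^\dag\sigma}\le |Y|^2-\av{\mathcal N},
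\end{equation}
so $\av{\hat N}$ is bounded uniformly in $n$ and $t$. Below, $c$ and $c'$ are positive constants independent of $n$ and $t$, and $o(1)$ is uniform in $t$.

The mean-field equation for the amplitude $\beta=x+iy$ is
\begin{equation}
\dot\beta=f(\beta)=Y-\beta-\frac{2C\beta}{1+|\beta|^2}.
\end{equation}
For real $Y$ in the bistable window $(Y_-,Y_+)$, it has three fixed points $X_L<X_M<X_H$, of which the outer two are stable. The turning points satisfy $X^2=C-1\pm\sqrt{C^2-4C}$. The smaller one lies in $(1,\sqrt3)$, so $X_M>1$. Also $Y_-<\sqrt{8C}$.

For complex $Y$ and $j=L,H$, set
\[
\beta_j=X_j(|Y|)\,Y/|Y|,\qquad \Delta_j(t)=\av{(b-\beta_j)^\dag(b-\beta_j)}.
\]
We say that the system is \emph{on branch $j$} during an $n$-dependent time interval if $\Delta_j\to0$ uniformly on that interval. A joint phase rotation of $b$ and $\sigma$ makes any given value of $Y$ real.

The atom enters through the following map on $2\times2$ matrices, defined for complex $u$ and $v$:
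\[
\mathcal A_{u,v}M=\mathcal D^\dag[\sigma]M+K^\dag M+MK,\qquad K=(v\sigma-u\sigma^\dag)/\sqrt8 .
\]
For $(u,v)=(\beta,\bar\beta)$ it is the adjoint Bloch generator. If $M=m_g|g\rangle\langle g|+m_e|e\rangle\langle e|+m\sigma+\bar m\sigma^\dag$, then
\begin{equation}\label{entries}
(\mathcal AM)_{gg}=-\frac{\re(um)}{\sqrt2},\qquad
(\mathcal AM)_{ge}=-\frac m2+\frac{m_gv-m_e\bar u}{\sqrt8},\qquad
(\mathcal AM)_{ee}=m_g-m_e+\frac{\re(v\bar m)}{\sqrt2}.
\end{equation}

We first show that it is enough to know on which side of $X_M$ the field lies.

\begin{lemma}\label{local}
Let $|Y(t)|$ stay in a compact subset of $(Y_-,Y_+)$, and let $\sup|\dot Y|\to0$.

(a) Fix $\epsilon>0$. Suppose that the Husimi probability of $|\beta|>X_M+\epsilon$ (for $j=H$), or of $|\beta|<X_M-\epsilon$ (for $j=L$), tends to one uniformly on $[t_0,t_1]$. Then $\Delta_j(t)\le e^{-c(t-t_0)}\Delta_j(t_0)+o(1)$ on that interval.

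(b) If the system is on branch $j$ during $[t_0,t_1]$, then uniformly on $[t_0+1,t_1]$
\begin{equation}\label{both}
\av b-\beta_j\to0,\qquad \av{\hat\sigma_z}+\frac1{1+X_j^2}\to0 .
\end{equation}
The same holds in mean square for expectations conditioned on homodyne detection of the cavity output.
\end{lemma}

\begin{proof}
Let $T[F]$ be the antinormally ordered operator with matrix symbol $F(\beta)$. From $bT[F]=T[\beta F]$, $b^\dag T[F]=T[(\bar\beta-n^{-1}\partial_\beta)F]$ and their adjoints,
\[
\mathcal L^\dag T[F]=T\Big[8Cn\,\mathcal A_{\beta,\bar\beta}F+(J-\beta)\partial_\beta F+(\partial_{\bar\beta}F)(J-\beta)^\dag+\tfrac2n\partial_\beta\partial_{\bar\beta}F\Big].
\]
Put $\ell=\beta-\beta_j$ and $\xi=\re(\bar\ell\beta)/(1+|\beta|^2)$. Take $F=|\ell|^2+F_1/n$ with
\[
F_1=\xi\sigma^\dag\sigma+[(\bar\ell-\bar\beta\xi)\sigma+{\rm h.c.}]/\sqrt2 .
\]
Equation (\ref{entries}) gives $\mathcal A_{\beta,\bar\beta}F_1=-\xi/2-(\bar\ell\sigma+{\rm h.c.})/\sqrt8$. The derivatives of $F_1$ are bounded, so $\av{T[F]}=\Delta_j+O(1/n)$ and
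\[
\frac d{dt}\av{T[F]}=\av{T[2\re(\bar\ell f)]}+o(1).
\]
For real $Y$ and $r=|\beta|$ we have $|\ell|^2=(r-X_j)^2+2X_j(r-x)$ and
\[
\re(\bar\ell f)=(r-X_j)f(r)-(r-x)\Big(Y+X_j+\frac{2CX_j}{1+r^2}\Big).
\]
This is at most $-c|\ell|^2$ on the region named in (a), and at most $c'-c|\ell|^2$ everywhere. Gronwall's inequality proves (a).

For (b), let $B$ be the deviation of the Bloch vector from its steady value in the classical field $\beta_j$. The Bloch equations consist of a rotation and damping at rates $\frac12,\frac12,1$, all multiplied by $8Cn$. By the Cauchy-Schwarz inequality, replacing $b$ by $\beta_j$ in them makes an error $O(n\Delta_j^{1/2})$. Hence
\[
d|B|^2/dt\le n(-c|B|^2+c'\Delta_j)+o(1),
\]
which gives (\ref{both}). Homodyne conditioning \cite{Wiseman} adds Wiener terms with coefficients $2\sqrt{2n}\re\av{(b-\beta_j)(\hat\sigma_i-\av{\hat\sigma_i})}$, of mean square $O(n\Delta_j)$. By It\^o's formula the same inequality holds for the mean of $|B|^2$. Finally, the conditioned value of $|\av b-\beta_j|^2$ has mean at most $\Delta_j$.
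\end{proof}

\section{Activation exponents in the semiclassical frame}

Rare fluctuations are probed by conjugating (\ref{gen}) with an exponential weight. At leading order this replaces $b$ and $b^\dag$ by numbers $u$ and $v$ that are no longer complex conjugates. For real $Y$ it leads to the map
\begin{equation}\label{calH}
\mathcal HM=8C\,\mathcal A_{u,v}M+2\re\big[|u|^2-uv+Y(v-u)\big]M .
\end{equation}
In this section we study $\mathcal H$ algebraically. Its relation to the dynamics is proved in Sec.~IV.

Take $u>0$ and $v$ real, and write $x=(u+v)/2$, $k=v-u$ and $N=uv$. There is a unique $s>0$ such that
\begin{equation}\label{vs}
v=s+\frac1{2u}-\frac u{2s^2}.
\end{equation}
Define
\begin{equation}\label{defs}
w=\frac us,\qquad q=2s+\frac1s,\qquad a=\frac{2u}{qu+1}=\frac{2uw}{w(w+1)+2u^2},\qquad \cY(u,v)=u+2Ca .
\end{equation}
Then $ak=1-w$, and $w$ is the zero of the strictly increasing function
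\begin{equation}\label{P}
P(\omega)=\omega^2-1+2uv-2u^2/\omega,\qquad \omega>0 .
\end{equation}
Up to a change of variables, this is the cubic of photon counting in resonance fluorescence \cite{Cook}.

Let $M$ have the entries $m_g=1$, $m=(1-w)/(\sqrt2u)$ and $m_e=1/w+m^2$. It is positive definite because $\det M=1/w$. Substitution in (\ref{entries}) gives $\mathcal A_{u,v}M=\frac12(w-1)M$. Therefore
\begin{equation}\label{eig}
\mathcal HM=2k(Y-\cY)M,\qquad M=1+2kQ_0,\qquad Q_0=\Big(\frac a{2w}+\frac{a^2k}{4u^2}\Big)\sigma^\dag\sigma+\frac{a\,\sigma_x}{\sqrt8\,u}.
\end{equation}

The level curve $\Gamma_Y=\{\cY=Y\}$ is parametrized by $s$ through (\ref{vs}) and
\begin{equation}\label{curve}
u(s)=\frac{qY-1-4C+\sqrt{(qY-1-4C)^2+4qY}}{2q}.
\end{equation}
Since $qs+1=2(1+s^2)$, on this curve
\begin{equation}\label{us}
f(s)=(u-s)\Big[1+\frac{4C}{(qu+1)(qs+1)}\Big],\qquad k=(s-u)\Big[1+\frac1{2su}+\frac1{2s^2}\Big].
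\end{equation}
Thus $\Gamma_Y$ meets the diagonal $u=v$ exactly at the mean-field fixed points. On the \emph{$L$ arc} $X_L<s<X_M$ we have $k>0$ and $w<1$. On the \emph{$H$ arc} $X_M<s<X_H$ we have $k<0$ and $w>1$. We define
\begin{equation}\label{S}
S_L(Y)=2\int_{X_L}^{X_M}(v-u)\,u'(s)\,ds,\qquad S_H(Y)=2\int_{X_M}^{X_H}(u-v)\,u'(s)\,ds .
\end{equation}
Because $k$ vanishes at the ends of each arc, integration by parts gives
\begin{equation}\label{area}
2\int k\,du=2\int k\,dx=\int\ln(v/u)\,dN
\end{equation}
along either arc. This identity will make the quadrature and photon-number bounds agree. We also need the drive
\[
Y_0=\sqrt{8C+4}>Y_- .
\]

\begin{lemma}\label{geom}
Let $Y\in(Y_-,Y_+)$.

(a) The coordinate $x$ increases strictly along $\Gamma_Y$. The exponents are positive and continuous, $S_L$ is strictly decreasing, and $S_H$ is strictly increasing. They cross at a unique drive $Y_*$, with common value $S_*$.

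(b) $N'(s)>0$ on the closed $L$ arc. If $Y\le Y_0$, then $N'(s)>0$ and $2wa+k>0$ on the closed $H$ arc.

(c) Write $X=X_M$. Then $S_L\le X^2+\frac12$. Moreover, $\cY\ge Y$ on the two segments $\{N=X^2,\ 1\le u/v\le4\}$ and $\{u/v=4,\ X^2\le N\le\frac94X^2\}$.

(d) If $4<C\le7.2$, then $Y_*<Y_0$.
\end{lemma}

\begin{proof}
(a) Put $\vartheta=4C/[4C+(qu+1)^2]\in(0,1)$ and $A=2u^2-w^2$. Differentiation along $\Gamma_Y$ gives
\begin{equation}\label{der}
u'=\vartheta A,\qquad 4u^2x'=2u^2+2w^3+\vartheta A(A-1),\qquad \frac swN'=s^2+w-\vartheta w(w-s^2)(2s^2-1).
\end{equation}
The term $\vartheta A(A-1)$ is negative only for $0<A<1$, where it exceeds $-A>-2u^2$. So $x'>0$, and each exponent is twice the area between its arc and the diagonal.

It also follows that $\cY$ is injective on each line of constant $x$. As $\cY$ is positive and tends to zero when $u\to0$, it decreases strictly with $k$. Hence the graph $k(x)$ of $\Gamma_Y$ moves strictly down as $Y$ grows, which gives the monotonicity. The crossing exists because $S_H\to0$ at $Y_-$ and $S_L\to0$ at $Y_+$.

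(b) We always have $(w-s^2)(2s^2-1)\le(2w-1)^2/8$. By (\ref{der}), $N'>0$ if $w\le1$, and also if $w\le2$ and $s\ge1$. The first case covers the $L$ arc.

On the $H$ arc, $s>1$ and $w\ge1$, so $ua=2s^2w^2/(2s^2w+w+1)\ge w/2$. If $w$ reached $2$, we would have $ua\ge8/7$ and $Y^2\ge8Cua\ge64C/7>Y_0^2$. Thus $w<2$ and $N'>0$.

The quantity $2wa+k$ is positive at the ends of the arc. If it vanished somewhere, then $2wa^2=w-1$ there. Inserting this in $a^2[w(w+1)+2u^2]=2uaw$ gives $(2ua-w)^2=1$. Hence $ua=(w+1)/2=1+wa^2>1+a^2$, and
\[
Y=u+2Ca>1/a+(2C+1)a\ge Y_0,
\]
a contradiction.

(c) On the $L$ arc, $u\le s\le X$, so $q+1/u=4C/(Y-u)\le2X+2/X$. Therefore
\[
v=\frac{q+1/u}2-\frac1{2s}-\frac u{2s^2}\le X+\frac1{2X}-\frac u{2X^2}.
\]
The arc thus lies in the triangle with vertices $(0,0)$, $(X,X)$ and $(0,X+\frac1{2X})$. Twice the area of this triangle is $X^2+\frac12$.

On the two segments write $u=rXz$ and $v=rX/z$. Put $\lambda=z-1/z$ and $\tau=X^2/(1+X^2)$. Since $u\ge X$, it suffices to show $a\ge X/(1+X^2)$. For $z>1$ this means $w\ge w_1=1+r\tau\lambda$, or $P(w_1)\le0$, which reduces to
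\begin{equation}\label{seg}
(1-\tau)w_1(w_1+1)\le2r(z-r\tau).
\end{equation}
For $r=1$ and $z\le2$, this reads $(1-\tau)(3\tau\lambda+\tau^2\lambda^2)\le2(z-1)$. It holds because the left side is at most $\lambda(\frac34+\frac4{27}\lambda)\le\lambda\le2(z-1)$.

For $z=2$, the left side of (\ref{seg}) is convex in $r$ and the right side is concave, so only $r=\frac32$ remains to be checked. There the right side minus the left is $4-\frac{37}4\tau+\frac{27}{16}\tau^2+\frac{81}{16}\tau^3$. This convex function lies above its tangent at $\tau=\frac23$, which is $(1-\tau)/4>0$.

(d) We may assume $Y_0<Y_+$. Set $Y=Y_0$, $U_L=-\int_{X_L}^{X_M}f\,ds$ and $U_H=\int_{X_M}^{X_H}f\,ds$. An antiderivative of $f$ is $Y_0s-s^2/2-C\ln(1+s^2)$.

At $C=7.2$ we have $f(0.8)>0$ and $f(1.9)>0$, with $X_L\approx0.808$, $X_M\approx1.882$ and $U_L\approx0.293$. On $[0.8,1.9]$, $\partial_Cf=4/Y_0-2s/(1+s^2)<0$. Since $(X_L,X_M)$ contains the smaller turning point, it follows that $X_L>0.8$, $X_M<1.9$ and $U_L<0.3$ for all $C$ under consideration. Also
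\[
U_H\ge\int_2^5f\,ds=3\sqrt{8C+4}-10.5-C\ln5.2>0.9,
\]
because this expression is concave in $C$ and exceeds $0.9$ at $C=4$ and $C=7.2$.

On both arcs $s>1/\sqrt2$, so $u'>0$. On each arc, $\int(s-u)\,du=\int(s-u)\,ds$. With $\Lambda=[1+C/(1+X_M^2)^2]^{-1}$, Eq.~(\ref{us}) now yields
\[
S_L\le2\Lambda(1+X_L^{-2})U_L<2\Lambda U_H\le S_H ,
\]
and so $Y_*<Y_0$.
\end{proof}

\section{Switching and SR in the full quantum frame}

We now return to the generator (\ref{gen}). Let $\Op$ denote Weyl quantization with $[\hat x,\hat y]=i/(2n)$. Let $\nu$ be a product of powers of $1+x^2$, $1+y^2$ and $1+|\beta|^2$. A matrix symbol is of class $\nu$ if it and all its derivatives are $O(\nu)$, uniformly in $n$. We use the following standard facts \cite{calculus}.
\begin{itemize}
\item[(F1)] Symbols of class $1$ give uniformly bounded operators. For $G_i$ of class $\nu_i$, $\Op(G_1)\Op(G_2)=\Op(G_1G_2+R/n)$ with $R$ of class $\nu_1\nu_2$. If each $y$ derivative of the $G_i$ gains a factor $(1+y^2)^{-1/2}$, then $R$ gains this factor too.
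\item[(F2)] For smooth compactly supported $F$, $F(\hat N)=\Op(F(|\beta|^2)+R/n)$ with $R$ in every class.
\item[(F3)] If $h$ is Hermitian, of class $\nu\ge1$, and $h\ge c\nu$, then $\Op(h)\ge c/2$ for large $n$.
\end{itemize}
The last is G\aa rding's inequality. For matrices it follows from (F1) by taking the elliptic symbol $G=(h-c/2)^{1/2}$, for which $\Op(G^2)=\Op(G)[1+O(1/n)]\Op(G)$.

Write $\bar S_H(Y)=S_H(\min(Y,Y_0))$. The main step is a pair of inequalities that take the place of a two-state rate equation.

\begin{lemma}\label{rates}
Fix $Y\in(Y_-,Y_+)$ and $\eta>0$. There are numbers $\epsilon>0$, $X_M<x_1<x_2<X_H$ and $X_L^2<N_1<N_2<X_M^2$, and $n$-dependent observables with expectations $p_H$ and $p_L$, such that
\begin{equation}\label{pop}
\begin{split}
\Pr(\hat x>x_2)-o(1)&\le p_H\le\Pr(\hat x>x_1)+o(1),\\
\Pr(\hat N<N_1)-o(1)&\le p_L\le\Pr(\hat N<N_2)+o(1).
\end{split}
\end{equation}
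For large $n$, whenever the complex drive satisfies $|Y(t)-Y|<\epsilon$,
\begin{align}
\dot p_H&\ge e^{-n(S_L+\eta)}\Pr(\hat x\le x_2)-e^{-n(\bar S_H-\eta)},\label{rH}\\
\dot p_L&\ge \mathbf 1_{Y\le Y_0}\,e^{-n(S_H+\eta)}\Pr(\hat N\ge N_1)-e^{-n(S_L-\eta)}.\label{rL}
\end{align}
\end{lemma}

\begin{proof}
\emph{Form of the observables.} Let $\hat z$ be $\hat x$ or $\hat N$, and let $I$ be $[x_1,x_2]$ or $[N_1,N_2]$. We shall choose a smooth $\psi$, with compactly supported derivative, whose maximum is attained only in the interior of $I$. Put $W=Z^{-1/2}e^{n\psi(\hat z)/2}$.

Define $\Theta$ by $\Theta'(x)=W^2(x)$ in the first case, and by $\Theta(N+1/n)-\Theta(N)=W^2(N)/n$ in the second. Fix $Z$ and the additive constant so that $\Theta$ rises from $0$ to $1$ across $I$. Smoothness of $\psi$ gives $cn^{-1/2}\le Ze^{-n\max\psi}\le c'$, so
\begin{equation}\label{W}
W^2=e^{n(\psi-\max\psi)+O(\ln n)},\qquad \|W^2\|=O(\sqrt n).
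\end{equation}
With a smooth compactly supported cutoff $0\le\chi(z)\le1$ and a Hermitian symbol $Q$, set
\begin{equation}
V=\Theta(\hat z)+n^{-1}W\hat QW,\qquad \hat Q=\Op(\chi Q).
\end{equation}
The symbol $\chi Q$ will be of class $1$, so the second term is $O(n^{-1/2})$. Outside $I$, $\Theta$ differs from $0$ or $1$ by $o(1)(1+|z|)$. Hence (\ref{pop}) holds with $p_H=\av V$ for $\hat z=\hat x$ and $p_L=1-\av V$ for $\hat z=\hat N$.

Take first $Y(t)=Y$. Let $\hat u=WbW^{-1}$, $\hat v=Wb^\dag W^{-1}$ and $\hat K=(\hat v\sigma-\hat u\sigma^\dag)/\sqrt8$. Equation (\ref{gen}) gives exactly
\begin{equation}\label{conj}
\frac1nW^{-1}\mathcal L^\dag(W\hat QW)W^{-1}=8C\mathcal D^\dag[\sigma]\hat Q+2\hat u^\dag\hat Q\hat u+\Big\{\hat Q\big[8C\hat K-\hat v\hat u+Y(\hat v-\hat u)\big]+{\rm h.c.}\Big\}.
\end{equation}
In both cases we shall see that this equals $\Op(\chi\mathcal HQ)+O(1/n)$, and that
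\begin{equation}\label{LV}
\mathcal L^\dag V=W[\Op(h)+O(1/n)]W,\qquad h=h_0+\chi\mathcal HQ,
\end{equation}
where $h_0$ comes from $\Theta$ and the errors are in operator norm. The task is to choose $\psi$ and $Q$ so that $h$ has a definite sign, except where $W^2$ is small.

\emph{The quadrature symbol.} Write $\psi'=2k(x)$, $u_0=x-k/2$ and $v_0=x+k/2$. Then $\hat u$ and $\hat v$ have the exact symbols $u=u_0+iy$ and $v=v_0-iy$. From
\[
\mathcal L^\dag\Theta=\Theta'(Y-\hat x+\sqrt2C\sigma_x)+\Theta''/(4n)
\]
we get $h_0=Y-u_0+\sqrt2C\sigma_x$. Note that $\mathcal H1=2kh_0$. Define
\[
\tilde a=\frac{Y-u_0}{2C},\qquad \tilde w=1-\tilde ak,\qquad D=\tilde w(\tilde w+1)+u_0v_0,
\]
and, with a small constant $\epsilon_1>0$,
\begin{equation}
Q=\frac\xi2\,\sigma^\dag\sigma+\frac{(1-\bar u\xi)\sigma+{\rm h.c.}}{\sqrt8\,\tilde w},\qquad \xi=\frac{v_0+\tilde a\tilde w-\epsilon_1}{D+y^2}.
\end{equation}
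If $\tilde w,D>0$ on the support of $\chi$, then $\chi Q$ is of class $1$ and each $y$ derivative gains a factor $(1+y^2)^{-1/2}$.

By (F1), the terms of (\ref{conj}) that are at most linear in $\hat y$ equal the quantized products of their symbols up to $O(1/n)$. Since $\hat v=\hat u^\dag+k(\hat x)$, the remaining terms are
\[
2\hat u^\dag\hat Q\hat u-\{\hat u^\dag\hat u,\hat Q\}=-[\hat u_0,[\hat u_0,\hat Q]]-[\hat y,[\hat y,\hat Q]]+i\{[\hat u_0,\hat Q],\hat y\}-i\{[\hat y,\hat Q],\hat u_0\},
\]
which is $O(1/n)$ by (F1). This proves (\ref{LV}).

Here $\mathcal H=8C[\mathcal A_{u,v}-(\tilde w-1)/2]$. Using (\ref{entries}), the matrix $h_0+\mathcal HQ$ is diagonal, with
\begin{equation}\label{diag}
(h_0+\mathcal HQ)_{gg}=\frac{2C}{\tilde w}\,\frac{A_0+A_1y^2-\epsilon_1|u|^2}{D+y^2},\qquad (h_0+\mathcal HQ)_{ee}=\frac{2C\epsilon_1}{\tilde w},
\end{equation}
where
\[
A_0=\tilde w\big\{\tilde a[\tilde w(\tilde w+1)+2u_0^2]-2u_0\tilde w\big\},\qquad A_1=2\tilde w\tilde a+k .
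\]
On a compact range of $x$ where $\tilde w,D,A_0,A_1>0$, this matrix is positive uniformly in $y$ for small $\epsilon_1$.

\emph{The quadrature weight.} Take $Y'$ slightly below $Y$, and let $Y''=\min(Y',Y_0)$. Let the graph of $k(x)$ follow the $L$ arc of $\Gamma_{Y'}$ and the $H$ arc of $\Gamma_{Y''}$, with $k=0$ elsewhere. We check the four signs for all $x<X_H(Y)$.

Where $k=0$ we have $f(x)>0$. There $\tilde w=1$, $D=2+x^2$, $A_0=(1+x^2)f(x)/C$ and $A_1=(Y-x)/C$ are all positive.

On the arcs $\cY(u_0,v_0)<Y$, so $\tilde a>a$ and $\tilde w-w=-k(\tilde a-a)$. Thus $\tilde w>w$ on the $H$ arc, and $\tilde w>0$ on the $L$ arc if $Y'$ is close to $Y$. Lemma~\ref{geom}(b) gives $u_0v_0>0$, and hence $D>0$. Expanding $A_0$ shows that
\[
kA_0=-\tilde w^2P(\tilde w).
\]
Since $P$ is increasing and vanishes at $w$, this gives $A_0>0$ for either sign of $k$. Finally, $A_1>0$ is immediate on the $L$ arc, and $A_1>2wa+k>0$ on the $H$ arc by Lemma~\ref{geom}(b).

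By (\ref{area}), $\psi$ rises by $S_L(Y')$, is maximal on $[X_M(Y'),X_M(Y'')]$, and then falls by $S_H(Y'')$. Let $I$ be a small neighborhood of this maximum set. We replace $k$ by a uniformly close smooth function, which preserves the strict inequalities. Choose $x_3<x_4<X_H(Y)$ to the right of its support, and take $\chi=1$ on $[-2C,x_4]$.

For $x<-2C$, $h_0$ is itself positive. So there is a smooth $\zeta(x)\ge0$, of linear growth and vanishing for $x\le x_3$, with $h+\zeta\ge c(1+x^2)^{1/2}$. Then (F3) gives
\begin{equation}\label{opH}
\mathcal L^\dag V\ge[c'-\zeta(\hat x)]W^2 .
\end{equation}
With the above choices made close enough, $\psi-\max\psi\ge-S_L-\eta/2$ for $x\le x_2$, and $\psi-\max\psi\le-\bar S_H+\eta/2$ on the support of $\zeta$. Equations (\ref{moment}), (\ref{W}) and (\ref{opH}) yield (\ref{rH}).

\emph{The photon-number symbol.} Now $\psi'$ is supported in $(0,\infty)$. We have
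\[
\hat u=e^{-n[\psi(\hat N+1/n)-\psi(\hat N)]/2}\,b,\qquad \hat v=b^\dag e^{n[\psi(\hat N+1/n)-\psi(\hat N)]/2}.
\]
By (F2), their leading symbols at $\beta=|\beta|e^{i\theta}$ are $u=u_0e^{i\theta}$ and $v=v_0e^{-i\theta}$, where $u_0v_0=|\beta|^2$ and $\ln(v_0/u_0)=\psi'(|\beta|^2)$. The difference equation for $\Theta$ gives exactly
\[
\mathcal L^\dag\Theta=W(\hat u^\dag J+J^\dag\hat u-2\hat u^\dag\hat u)W .
\]
Hence $h_0=2u_0(Y\cos\theta-u_0+\sqrt2C\sigma_x^\theta)$, where the superscript means $\sigma\to e^{-i\theta}\sigma$.

Take $Q=2u_0Q_0^\theta$, with $Q_0$ from (\ref{eig}) evaluated at $(u_0,v_0)$, and let $\chi$ vanish near $N=0$. Then $\chi Q$ is smooth and compactly supported in phase space, so (F1) and (F2) give (\ref{LV}). Since $u_0\mathcal H1=(v_0-u_0)h_0$, the calculation leading to (\ref{eig}) gives
\begin{equation}
h_0+\mathcal HQ=2u_0\big[Y\cos\theta-\cY(u_0,v_0)\big]M^\theta .
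\end{equation}
This is negative definite for all $\theta$ wherever $\cY>Y$.

\emph{The photon-number weight.} Now take $Y'$ slightly above $Y$. Put $\psi'=0$ for $N\le X_L(Y')^2$, and $\psi'=\ln(v/u)$ along the $L$ arc of $\Gamma_{Y'}$. Lemma~\ref{geom}(b) makes this a function of $N$. By (\ref{area}), $\psi$ rises by $S_L(Y')$ up to $N=X^2$, where $X=X_M(Y')$. Let $I$ be a small neighborhood of $X^2$. We continue $\psi$ in one of two ways.

If $Y\le Y_0$, follow the $H$ arc of $\Gamma_{Y'}$, on which $N'(s)>0$ by continuity, and then set $\psi'=0$. Now $\psi$ falls by $S_H(Y')$, and $\cY>Y$ for all $N>X_L(Y)^2$.

If $Y>Y_0$, follow the two segments of Lemma~\ref{geom}(c) for the drive $Y'$. On them $\cY\ge Y'>Y$, and $\psi$ falls by
\[
\tfrac54X^2\ln4>X^2+\tfrac12\ge S_L(Y').
\]
Beyond them, bring $\psi'$ back to zero through nonpositive values.

The condition $\cY>Y$ is open, so in both cases we can smooth $\psi'$, including its jump at $X^2$ in the second case. Take $\chi=1$ from $X_L(Y)^2$ to a point beyond both $(Y+2C)^2$ and the support of $\psi'$. Past that point $h_0\le-c(1+|\beta|^2)$.

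Thus $h$ is negative definite except possibly for $N\le X_L(Y)^2$ and, in the second case, on a bounded range beyond the segments. In a neighborhood of these sets, $\psi-\max\psi\le-S_L+\eta/2$. Choose a smooth $\zeta\ge0$, compactly supported in that neighborhood, with $-h+\zeta\ge c(1+|\beta|^2)$. Then (F2) and (F3) give
\begin{equation}\label{opL}
-\mathcal L^\dag V\ge[c'-\zeta(\hat N)]W^2 .
\end{equation}
If $Y\le Y_0$, we also have $\psi-\max\psi\ge-S_H-\eta/2$ for $N\ge N_1$. This yields (\ref{rL}).

\emph{Nearby drives.} Changing the drive by a complex amount $\varsigma$ adds $\varsigma(\hat Q\hat v-\hat u^\dag\hat Q)+{\rm h.c.}$ to (\ref{conj}), which has norm $O(|\varsigma|)$. It adds $\re\varsigma$ to $h_0$ in the quadrature case, and $2\re(\varsigma\bar u)$ in the photon-number case. For small $|\varsigma|$ these terms are absorbed by the strict bounds on $h$. Hence (\ref{opH}) and (\ref{opL}) persist with the same $V$.
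\end{proof}

We first apply these inequalities without the signal.

\begin{theorem}\label{th1}
Let $Y\in(Y_-,Y_+)$ be constant and let $\eta>0$.

(a) A system that starts on $L$ stays on $L$ for $t\le e^{n(S_L-\eta)}$. One that starts on $H$ stays on $H$ for $t\le e^{n(\bar S_H-\eta)}$.

(b) If $S_L<\bar S_H$, then from any initial state the system is on $H$ for $t\ge e^{n(S_L+\eta)}$. If $Y\le Y_0$ and $S_H<S_L$, then from any initial state it is on $L$ for $t\ge e^{n(S_H+\eta)}$.

In particular, for $4<C\le7.2$ and every $Y\ne Y_*$, the branch with the smaller exponent decays on the time scale $\exp[n\min(S_L,S_H)+o(n)]$.
\end{theorem}

\begin{proof}
Let $\Gamma_+$ and $\Gamma_-$ be the first and second exponentials in (\ref{rH}). Together with (\ref{pop}), that inequality gives, for $t\ge t_0$,
\begin{align}
1-p_H(t)&\le1-p_H(t_0)+\Gamma_-(t-t_0),\label{hold}\\
1-p_H(t)&\le e^{-\Gamma_+(t-t_0)}+\Gamma_-/\Gamma_++o(1).\label{attract}
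\end{align}
If the system is on $H$, then $p_H\to1$ by (\ref{pop}). Conversely, $p_H\to1$ implies $\Pr(\hat x>x_1)\to1$. This gives the hypothesis of Lemma~\ref{local}(a), because the Husimi variables $\re\beta$ and $|\beta|^2$ are distributed as $\hat x$ and $\hat N$ plus noise of mean square $O(1/n)$.

Apply Lemma~\ref{rates} with a sufficiently small value in place of $\eta$. For $H$, part (a) then follows from (\ref{hold}), and part (b) from (\ref{attract}) used from half the stated time onward. The argument for $L$ is the same with (\ref{rL}). If $C\le7.2$, Lemma~\ref{geom}(d) shows that one of the two cases of (b) applies to each $Y\ne Y_*$.
\end{proof}

By (\ref{moment}), any stationary state with finite moments is an allowed initial state. For $4<C\le7.2$, the stationary field amplitude and atomic inversion therefore jump at $Y_*$ as $n\to\infty$. The equality of the two areas in (\ref{S}) is the exact Maxwell rule for this transition.

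Next we add a subthreshold signal, one that never takes the drive out of the bistable window:
\begin{equation}
Y(t)=Y_1+Y_2e^{-i\varphi},\qquad \varphi=\delta t,\qquad \delta=e^{-n\mu},\qquad Y_-<Y_1-Y_2<Y_*<Y_1+Y_2<Y_+ .
\end{equation}
Here $Y_1$, $Y_2$ and $\mu>0$ are fixed. Define
\begin{equation}
\mu_c=\max\{S_L(Y_1+Y_2),\,S_H(Y_1-Y_2)\}<S_* .
\end{equation}
For $\mu>\mu_c$, define the switching drives $Y_\downarrow\le Y_\uparrow$ and the phases $\varphi_\uparrow,\varphi_\downarrow\in(0,\pi)$ by
\begin{equation}\label{phases}
S_L(Y_\uparrow)=S_H(Y_\downarrow)=\min(\mu,S_*),\qquad \cos\varphi_{\uparrow,\downarrow}=\frac{Y_{\uparrow,\downarrow}^2-Y_1^2-Y_2^2}{2Y_1Y_2}.
\end{equation}

\begin{theorem}\label{th2}
(a) If $\mu<S_L(Y_1+Y_2)$, a system that starts on $L$ stays there for any fixed number of periods. The same holds for $H$ if $\mu<\bar S_H(Y_1-Y_2)$.

(b) Let $\mu>\mu_c$ and $Y_\downarrow<Y_0$. From any initial state, the system is
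\[
\text{on $H$ for }-\varphi_\uparrow<\varphi<\varphi_\downarrow,\qquad \text{on $L$ for }\varphi_\downarrow<\varphi<2\pi-\varphi_\uparrow\pmod{2\pi},
\]
uniformly on compact sets of positive phases within these intervals. The field and the atomic inversion both obey (\ref{both}) there, in the ensemble and in mean square along homodyne trajectories.

For $4<C\le7.2$, the condition $Y_\downarrow<Y_0$ is automatic and $\bar S_H(Y_1-Y_2)=S_H(Y_1-Y_2)$. Thus $\mu_c$ is the exact threshold for locking.
\end{theorem}

\begin{proof}
Fix a phase and let $R$ be the value of $|Y|$ there. After a constant phase rotation, Lemma~\ref{rates} applies on an open interval of phases around it, independent of $n$. We shrink the interval so that $x_1,x_2,N_1,N_2$ stay separated from the moving fixed points. Each fixed subinterval lasts a time proportional to $e^{n\mu}$. Equations (\ref{hold}) and (\ref{attract}), their analogues for $L$, and Lemma~\ref{local} give four local statements:
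\begin{itemize}
\item If $\mu<\bar S_H(R)$, a system on $H$ stays on $H$ for the rest of the interval.
\item If $\mu<S_L(R)$, a system on $L$ stays on $L$ for the rest of the interval.
\item If $S_L(R)<\min(\mu,\bar S_H(R))$, any state is on $H$ after any fixed phase advance.
\item If $R\le Y_0$ and $S_H(R)<\min(\mu,S_L(R))$, any state is on $L$ after any fixed phase advance.
\end{itemize}
A compact range of phases is covered by finitely many overlapping intervals, so these statements can be chained. The first two, with the monotonicity of the exponents, give (a).

In (b), the third statement applies whenever $R>Y_\uparrow$, because there $\bar S_H(R)>S_H(Y_\downarrow)>S_L(R)$ and $\mu>S_L(R)$. The fourth applies whenever $R<Y_\downarrow$. If $\mu\ge S_*$, then $Y_\uparrow=Y_\downarrow$ and all phases in question are covered. If $\mu<S_*$, the first statement keeps the system on $H$ while $R>Y_\downarrow$, and the second keeps it on $L$ while $R<Y_\uparrow$. Since $R^2=Y_1^2+Y_2^2+2Y_1Y_2\cos\varphi$, these are the stated intervals. Lemma~\ref{local}(b) gives the atomic and conditioned responses, and Lemma~\ref{geom}(d) gives the last assertion.
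\end{proof}

For $4<C\le7.2$ there are thus three regimes. For $\mu<\mu_c$, quantum noise is too weak to sustain switching. For $\mu_c<\mu<S_*$, the field and the atom follow the same hysteresis loop, whose width $Y_\uparrow-Y_\downarrow$ shrinks as $\mu$ grows. For $\mu\ge S_*$ the loop closes, and both switch when $|Y|$ crosses $Y_*$. The usual rule of matching half a period to the unmodulated residence time at coexistence \cite{Gammaitoni,Qiu} corresponds to $\mu=S_*$. Complete locking therefore begins at an exponentially higher frequency than that rule suggests. For any $C>4$, the hypotheses of (b) can be met by taking $Y_1\pm Y_2$ near $Y_\pm$ and $\mu$ slightly above $\mu_c$.

The theorem also gives the amplification. Let $C\le7.2$, $Y_1=Y_*$ and $\mu\ge S_*$, and take $n\to\infty$ followed by $Y_2\to0$. Both switching phases tend to $\pi/2$. The first harmonics of $|\av b|$ and $\av{\hat\sigma_z}$ then have the limiting amplitudes
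\begin{equation}
\frac2\pi(X_H-X_L),\qquad \frac2\pi\Big(\frac1{1+X_L^2}-\frac1{1+X_H^2}\Big).
\end{equation}
These remain nonzero as the signal vanishes, whereas the response within one branch is $O(Y_2)$.

Finally, consider the shift of the working point reported in Ref.~\cite{Qiu}. At $C=7.2$ the bistable window is $(2.2\sqrt{11},\,7\sqrt{1.4})\approx(7.30,8.28)$. Their quantum working point, $E_1=2.55\kappa$ at $n=25/72$, is $Y\approx8.65$ and lies outside it. Lemma~\ref{geom}(d) and Theorem~\ref{th1} place the large-$n$ transition at $Y_*<7.85$. The displacement beyond the mean-field window is therefore a finite-$n$ effect, which disappears at the same cooperativity as $n$ grows.

\section{Conclusion}

We have derived explicit activation exponents for single-atom absorptive bistability at zero temperature and proved that they control the JC master equation at large saturation photon number. For $4<C\le7.2$ they determine the relaxation time on both sides of the first-order transition, the transition point, the threshold for SR, and the common switching phases of the field and the atom. For every $C>4$, SR is established in an explicit range of signal amplitudes and frequencies.

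The results are asymptotic and do not give prefactors or quantitative errors at $n\sim1$. For $Y>Y_0$ we have only a lower bound on the lifetime of the upper branch, so the transition point is left open at cooperativities for which $Y_*>Y_0$. In that range the coefficient $A_1$ in (\ref{diag}), which controls fluctuations of the out-of-phase quadrature, can lose its positivity. Whether escape then proceeds off the real axis, as in some classical systems \cite{Maier}, remains to be determined.

\begin{thebibliography}{99}
\bibitem{JC} E. T. Jaynes and F. W. Cummings, Proc. IEEE \textbf{51}, 89 (1963).
\bibitem{Savage} C. M. Savage and H. J. Carmichael, IEEE J. Quantum Electron. \textbf{24}, 1495 (1988).
\bibitem{Kerckhoff} J. Kerckhoff, M. A. Armen, and H. Mabuchi, Opt. Express \textbf{19}, 24468 (2011).
\bibitem{Wu} J. Wu and H. Mabuchi, Phys. Rev. A \textbf{98}, 013812 (2018).
\bibitem{Mav17} Th. K. Mavrogordatos \emph{et al.}, Phys. Rev. Lett. \textbf{118}, 040402 (2017).
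\bibitem{Mav26} Th. K. Mavrogordatos, arXiv:2612.28991.
\bibitem{Gammaitoni} L. Gammaitoni, P. H\"anggi, P. Jung, and F. Marchesoni, Rev. Mod. Phys. \textbf{70}, 223 (1998).
\bibitem{Qiu} Q. Qiu, S. Tao, C. Liu, S. Guan, M. Xie, and B. Fan, arXiv:1708.01345.
\bibitem{Freidlin} M. I. Freidlin, Physica D \textbf{137}, 333 (2000).
\bibitem{BGL} R. Bonifacio, M. Gronchi, and L. A. Lugiato, Phys. Rev. A \textbf{18}, 2266 (1978).
\bibitem{Hanggi} P. H\"anggi, H. Grabert, P. Talkner, and H. Thomas, Phys. Rev. A \textbf{29}, 371 (1984).
\bibitem{Dykman} M. I. Dykman and V. N. Smelyanskii, Sov. Phys. JETP \textbf{67}, 1769 (1988).
\bibitem{Ptaszynski} K. Ptaszy\'nski, M. Chudak, and M. Esposito, arXiv:2604.15091; M. Chudak, M. Esposito, and K. Ptaszy\'nski, arXiv:2610.21684.
\bibitem{Carde} L. Carde, R. Gautier, N. Didier, A. Petrescu, J. Cohen, and A. McDonald, Phys. Rev. Lett. \textbf{136}, 100402 (2026).
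\bibitem{Noachtar} D. D. Noachtar and A. A. Clerk, arXiv:2606.07736.
\bibitem{Rakovszky} T. Rakovszky, B. Placke, N. P. Breuckmann, and V. Khemani, arXiv:2412.09598.
\bibitem{Evans} L. C. Evans, Proc. R. Soc. Edinburgh A \textbf{111}, 359 (1989); J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic Processes} (AMS, 2006).
\bibitem{Wiseman} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and Control} (Cambridge University Press, 2010).
\bibitem{Cook} R. J. Cook, Phys. Rev. A \textbf{23}, 1243 (1981); D. Lenstra, Phys. Rev. A \textbf{26}, 3369 (1982).
\bibitem{calculus} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chaps. 7 and 8; M. Zworski, \emph{Semiclassical Analysis} (AMS, 2012), Chaps. 4 and 9; L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985), Sec. 18.5.
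\bibitem{Maier} R. S. Maier and D. L. Stein, Phys. Rev. Lett. \textbf{71}, 1783 (1993).
\end{thebibliography}

\end{document}
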